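\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\sA}{A^{\mathrm{s}}}
\newcommand{\salpha}{\alpha^{\mathrm{s}}}
\newcommand{\sbeta}{\beta^{\mathrm{s}}}

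\title{A short proof of the classification of poly-$\mathbb{Z}$ group actions
on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izumi and Matui classified outer actions of poly-$\mathbb{Z}$ groups on Kirchberg
algebras by the associated bundles over the classifying space.
We give a short proof of their theorem, in both its stable and its unital form,
using neither Rokhlin towers nor equivariant $KK$-theory.
The analysis is confined to one statement, which lifts homotopies of approximate
cocycle morphisms to paths of unitaries.
\end{abstract}

\tableofcontents

\section{Introduction}

Nakamura \cite{N00} classified outer actions of $\Z$ on Kirchberg algebras by
$KK$-theory. For groups of higher dimension further invariants appear \cite{IM10},
and Izumi \cite{I10} conjectured that for torsion-free amenable groups all of them
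are encoded in a bundle over the classifying space. Izumi and Matui \cite{IMII}
proved this for poly-$\Z$ groups, that is, for the groups obtained from the trivial
group by finitely many steps $N\mapsto N\rtimes\Z$. The number of steps is the
Hirsch length. The purpose of this paper is to give a short proof of their result.

We fix the terminology first. Let $\alpha$ and $\beta$ be actions of a discrete group
$G$ on $C^*$-algebras $A$ and $B$. We call $\beta$ \textit{outer} if no $\beta_g$ with
$g\neq e$ is implemented by a unitary of $M(B)$. A \textit{cocycle morphism} is a pair
$(\varphi,c)$ of a nondegenerate homomorphism $\varphi:A\to B$ and unitaries
$c_g\in M(B)$ with
\begin{equation}\label{cocycle}
c_{gh}=c_g\beta_g(c_h),\qquad \Ad c_g\circ\beta_g\circ\varphi=\varphi\circ\alpha_g .
\end{equation}
It is a \textit{cocycle conjugacy} if $\varphi$ is an isomorphism, and a
\textit{$KK$-trivial} one if in addition $A=B$ and $KK(\varphi)=KK(\id)$.
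The principal $\Aut(A)$-bundle of $\alpha$ is
$$\cP_\alpha=(EG\times\Aut(A))/G\to BG,\qquad
g\cdot(z,\gamma)=(g\cdot z,\alpha_g\circ\gamma),$$
with base point $[(*,\id)]$. We write $\salpha=\alpha\otimes\Ad\rho\otimes\id$ for the
action on $\sA=A\otimes\K(\ell^2(G))\otimes\K$, where $\rho$ is the right regular
representation. The two main results of \cite{IMII} read as follows.

\begin{theorem}\label{stable}
Let $G$ be a poly-$\Z$ group and $A$ a stable Kirchberg algebra.
Then $\alpha\mapsto\cP_\alpha$ induces a bijection from the cocycle conjugacy classes
of outer $G$-actions on $A$ onto $[BG,B\Aut(A)]$, the set of isomorphism classes of
principal $\Aut(A)$-bundles over $BG$.
\end{theorem}

\begin{theorem}\label{unital}
Let $\alpha$ and $\beta$ be outer actions of a poly-$\Z$ group on a unital Kirchberg
algebra $A$. There is a $KK$-trivial cocycle conjugacy between them if and only if
there is a base-point-preserving isomorphism $\cP_{\salpha}\to\cP_{\sbeta}$.
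\end{theorem}

We know of two earlier proofs. The original one builds on the papers \cite{IMW} and
\cite{IMI}. It needs equivariant $\cO_\infty$-absorption, the homotopy type of the
unitary group of the asymptotic centralizer, cohomology vanishing theorems, and special
models for $EG$. The second combines the dynamical Kirchberg--Phillips theorem of Gabe
and Szab\'o \cite{GS} with Meyer's translation \cite{Me} between bundles and
$KK^G$-theory. It settles the conjecture for all torsion-free amenable groups, which
our argument does not. In return it rests on an equivariant stable uniqueness theorem
\cite{GSsu}, an equivariant $\cO_2$-embedding theorem, the Higson--Kasparov theorem
\cite{HK}, and Kirchberg's classification of non-simple algebras \cite{Kir}.
The proof below uses none of these. Apart from textbook material, its inputs are the
four classical facts in Theorem \ref{inputs}, none of which involves a group action.

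Let us describe the method.

\begin{definition}
For a $G$-space $Y$, the space of \textit{homotopy fixed points} is the space
$Y^{hG}=\Map_G(EG,Y)$ of equivariant continuous maps. It contains the fixed point set
$Y^G$ as the constant maps.
\end{definition}

Let $\cI$ be the space of isomorphisms $A\to B$, with the action
$g\cdot\varphi=\beta_g\circ\varphi\circ\alpha_g^{-1}$. For $A=B$, the isomorphisms
$\cP_\alpha\to\cP_\beta$ are exactly the maps
$[(z,\gamma)]\mapsto[(z,\Phi(z)\circ\gamma)]$ with $\Phi\in\cI^{hG}$.
We enlarge $\cI$ to the space $\cM$ of all pairs $(\varphi,c)$ as above with $c_e=1$,
where the relations (\ref{cocycle}) are \textit{not} required. The action extends to
$\cM$ in such a way that $\cM^G$ is the space of cocycle morphisms
(see (\ref{action})). Let $\cM_0$ be the union of the path components of $\cM$ that
meet $\cI$. Our main technical result takes over the role of the Deformation Theorem
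of \cite{IMII}.

\begin{theorem}[Fixed Point Theorem]\label{FPT}
Let $\alpha$ and $\beta$ be actions of a poly-$\Z$ group $G$ on stable Kirchberg
algebras $A$ and $B$.
\begin{itemize}
\item[$(1)$] The inclusion $\cI\to\cM_0$ is a weak homotopy equivalence.
\item[$(2)$] If $\beta$ is outer, the inclusion $\cM^G\to\cM^{hG}$ is a weak homotopy
equivalence.
\item[$(3)$] If $\alpha$ and $\beta$ are outer, every point of $\cI^{hG}$ is joined in
$\cM^{hG}$ to a cocycle conjugacy.
\end{itemize}
\end{theorem}

We show, for any countable amenable group, that a homotopy of approximate cocycle
morphisms is approximately implemented by unitaries. This has two consequences:
(a) homotopic cocycle morphisms are asymptotically unitarily equivalent, and
(b) an asymptotic cocycle morphism can be conjugated so as to converge to an exact one.
Now let $G=N\rtimes\langle\xi\rangle$. A cocycle morphism for $G$ is a cocycle morphism
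for $N$ together with a unitary carrying it to its $\xi$-translate. A homotopy fixed
point supplies only a path to the translate. By (a) for $N$, the path yields the
unitary asymptotically, and by (b) for $G$, it can be made exact.
This is the whole induction step.

Several ingredients have a history. The use of homotopy fixed points, the induction on
the Hirsch length, and the plan of Section \ref{realization} are from \cite{IMII}, and
(b) is a relative of \cite[Theorems 6.4 and 6.5]{IMI}. For the trivial group, deducing
unitary equivalence from homotopy by means of long direct sums, and straightening
asymptotic morphisms, are ideas of Phillips \cite{P97}, \cite{P00}. Szab\'o
\cite[Section 6]{Sz18} adapted the first of them to equivariant homomorphisms.
Lemma \ref{domination} is a parametrized version of the averaging arguments of
\cite[Section 2]{Sz18} and \cite[Section 3]{GS}. Cancellation of properly infinite
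projections in a relative commutant is used in the spirit of Gabe \cite{Ga}.
Elliott intertwining for cocycle morphisms is due to Szab\'o \cite{Sz21}; for its
asymptotic form see also \cite[Section 6]{Ga}. We prove each of these steps in the form
we need. What we add is the $G$-space $\cM$, the direct proof of Theorem \ref{lifting}
for approximate morphisms, and the observation that (a) and (b) alone carry the induction.

Section \ref{prelim} sets up $\cM$ and derives Theorem \ref{unital} and the injectivity
in Theorem \ref{stable} from Theorem \ref{FPT}. Section \ref{analysis} contains the
analysis, Section \ref{proof} the proof of Theorem \ref{FPT}, and Section
\ref{realization} the surjectivity in Theorem \ref{stable}.

\section{Preliminaries}\label{prelim}

We write $I=[0,1]$, and homomorphisms between $*$-algebras preserve the involution.
Here are the results we quote.

\begin{theorem}\label{inputs}\mbox{}
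\begin{itemize}
\item[$(1)$] \textup{\cite[Proposition 1.7]{KP}} A nuclear unital completely positive map
from a unital purely infinite simple $C^*$-algebra to itself is a point-norm limit of
maps $x\mapsto s^*xs$ with $s$ an isometry.
\item[$(2)$] \textup{\cite[Lemma 1.1]{Ki}} If $\gamma$ is an outer automorphism of a
simple $C^*$-algebra $B$, $C\subset B$ is a nonzero hereditary subalgebra, and $b\in B$,
then $\inf\{\|yb\gamma(y)\|;\;y\in C_+,\ \|y\|=1\}=0$.
\item[$(3)$] \textup{\cite{Cu}, \cite[Proposition 4.1.4]{R}} In any $C^*$-algebra, two
full properly infinite projections with the same $K_0$-class are Murray--von Neumann
equivalent.
\item[$(4)$] \textup{\cite{P00}, \cite[Chapter 8]{R}} Between stable Kirchberg algebras,
every $KK$-equivalence is the class of an isomorphism, and nonzero homomorphisms with
the same $KK$-class are asymptotically unitarily equivalent.
\end{itemize}
\end{theorem}

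Part (4) is not used for Theorem \ref{FPT}. We need it only for the ``only if'' part of
Theorem \ref{unital} and in the last paragraph of Section \ref{realization}.
Parts (1) and (2) will be applied in the following form.

\begin{lemma}\label{KK}
Let $B$ be a stable Kirchberg algebra.
\begin{itemize}
\item[$(1)$] If $C\subset B$ is a nuclear $C^*$-subalgebra, every completely positive
contraction $\sigma:C\to B$ is a point-norm limit of maps $x\mapsto v^*xv$ with
contractions $v\in B$.
\item[$(2)$] If $\gamma\in\Aut(B)$ is outer, $b\in B$, and $\varepsilon>0$, every nonzero
projection of $B$ has a nonzero subprojection $q$ with $\|qb\gamma(q)\|<\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By nuclearity and Arveson's extension theorem we may assume $C=B$. Given a finite set
$F$, take a projection $q$ that is almost a unit for $F\cup\sigma(F)$, a strictly larger
projection $q'\in B$, and a state $\omega$ of $q'Bq'$ with $\omega(q)=0$. Apply Theorem
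\ref{inputs}(1) to the map $x\mapsto q\sigma(qxq)q+\omega(x)(q'-q\sigma(q)q)$ on $q'Bq'$.

(2) Take $y$ from Theorem \ref{inputs}(2) in the given corner. Any nonzero projection $q$
in the hereditary subalgebra generated by $(y-1/2)_+$ satisfies
$\|qb\gamma(q)\|\leq4\|yb\gamma(y)\|$.
\end{proof}

We use locally finite CW models for $EG$, with $*$ a vertex, and compact-open topologies.
The following standard fact is proved by induction over cells.
\begin{itemize}
\item[(H)] If a $G$-map $Y\to Y'$ is a weak homotopy equivalence, so is
$\Map_G(X,Y)\to\Map_G(X,Y')$ for every free $G$-CW complex $X$.
\end{itemize}
To show that an inclusion $Y\subset Y'$ is a weak homotopy equivalence, it suffices to
deform each map $(D^k,S^{k-1})\to(Y',Y)$, $k\geq0$, through maps of pairs into $Y$.

Now let a countable group $G$ act by $\alpha$ and $\beta$ on stable Kirchberg algebras
$A$ and $B$. Let $\cH$ be the space of nondegenerate homomorphisms $A\to B$ with the
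point-norm topology, and let $\cU$ be the unitary group of $M(B)$ with the strict
topology. The group $\cU$ is contractible. Indeed, write $B\cong B\otimes\K(L^2[0,1])$ and
use $u\mapsto S_tuS_t^*+1-S_tS_t^*$, where $S_t$ is the rescaling isometry onto
$L^2[0,t]$.

We write $A[G]\subset M(A)[G]$ for the algebraic crossed products, with canonical
unitaries $\lambda_g$ and the reduced norm. The elements of $M(A)\lambda_g$ are
\textit{homogeneous of degree} $g$, and $\E$ is the projection onto degree $e$.
The same notation is used for $B$. We set
$$\cM=\cM(A,B)=\cH\times\cU^{G\setminus\{e\}},$$
and identify $(\varphi,c)\in\cM$, where $c_e=1$, with the linear map
$$f:M(A)[G]\to M(B)[G],\qquad f(a\lambda_g)=\varphi(a)c_g\lambda_g .$$
Such a map preserves degrees and is isometric on each $A\lambda_g$. By nondegeneracy,
the topology of $\cM$ is that of pointwise norm convergence on $A[G]$.
The formula
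\begin{equation}\label{action}
(g\cdot f)(x)=f(\lambda_g^*)^*f(\lambda_g^*x)
\end{equation}
defines an action of $G$ on $\cM$. On $\cH$, embedded as the pairs with $c=1$, it is
$g\cdot\varphi=\beta_g\circ\varphi\circ\alpha_g^{-1}$. A point $f$ is fixed by a subgroup
$L$ if and only if
\begin{equation}\label{fixed}
f(yx)=f(y)f(x),\qquad y\in M(A)[L],\ x\in M(A)[G].
\end{equation}
Thus $\cM^G$ consists of the pairs satisfying (\ref{cocycle}). Equivalently, it consists
of the degree-preserving homomorphisms $f:A[G]\to B[G]$ that are nondegenerate on $A$,
since $f(\lambda_g)$ is recovered as the strict limit of $f(a_n\lambda_g)$ for an
approximate unit $(a_n)$.

Composition of maps $\cM(B,C)\times\cM(A,B)\to\cM(A,C)$ is continuous. It is also
equivariant: with $m=f(\lambda_g^*)\lambda_g\in\cU$ we have
$$(g\cdot f')((g\cdot f)(x))=f'(\lambda_g^*)^*f'(m)^*f'(f(\lambda_g^*x))
=(g\cdot(f'\circ f))(x).$$

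Fix a sequence $(x_i)$ of homogeneous contractions that is dense in the unit ball of
every $A\lambda_g$, and put
\begin{align*}
d(f,f')&=\sup_i2^{-i}\|f(x_i)-f'(x_i)\|,\\
\delta(f)&=\sup_{i,j}2^{-i-j}\|f(x_i^*x_j)-f(x_i)^*f(x_j)\|.
\end{align*}
Then $d$ is a metric for $\cM$, and the \textit{defect} $\delta$ vanishes exactly on
$\cM^G$. Both are invariant under the action $f\mapsto\Ad w\circ f$ of $\cU$ on $\cM$.

Theorem \ref{FPT}(1) and (H) show that $\cI^{hG}\to\cM_0^{hG}$ is a weak homotopy
equivalence. Since $\cM_0^{hG}$ is a union of path components of $\cM^{hG}$, we get the
following.

\begin{cor}\label{components}
In the setting of Theorem \ref{FPT}, every $f\in\cM_0^G$, in particular every cocycle
conjugacy, is joined in $\cM^{hG}$ to a point of $\cI^{hG}$. Points of $\cI^{hG}$ that
are joined in $\cM^{hG}$ are joined in $\cI^{hG}$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{stable} except for surjectivity, assuming Theorem
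\ref{FPT}]
By Corollary \ref{components}, cocycle conjugate actions have isomorphic bundles.
For outer actions the converse is Theorem \ref{FPT}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unital} assuming Theorem \ref{FPT}]
We apply Theorem \ref{FPT} to the outer actions $\salpha$ and $\sbeta$. They are cocycle
perturbations of $\alpha\otimes\id$ and $\beta\otimes\id$. Hence an automorphism of $\sA$
underlies a cocycle conjugacy from $\salpha$ to $\sbeta$ if and only if it underlies one
from $\alpha\otimes\id$ to $\beta\otimes\id$. A base-point-preserving isomorphism of the
bundles is a point $\Phi\in\cI^{hG}$ with $\Phi(*)=\id$.

Given such $\Phi$, Theorem \ref{FPT}(3) yields a cocycle conjugacy $(\theta,c)$ from
$\alpha\otimes\id$ to $\beta\otimes\id$ with $\theta$ homotopic to $\id$ in $\cH$.
Let $q\in\sA$ be the tensor product of $1_A$ with a rank one projection. Then $\theta(q)$
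is homotopic to $q$, so after conjugating by a unitary we may assume $\theta(q)=q$.
By (\ref{cocycle}) each $c_g$ commutes with $q$. Cutting down by $q$ gives a cocycle
conjugacy from $\alpha$ to $\beta$. It is $KK$-trivial because $\theta$ is, and because
$q\sA q\subset\sA$ is a $KK$-equivalence.

Conversely, let $(\theta,c)$ be a $KK$-trivial cocycle conjugacy from $\alpha$ to $\beta$.
By Theorem \ref{inputs}(4), $\theta\otimes\id$ is homotopic to $\id$. So Corollary
\ref{components} gives $\Phi\in\cI^{hG}$ with $\Phi(*)$ joined to $\id$ in $\cM$, hence
in $\cI$ by Theorem \ref{FPT}(1). The equivariant homotopy extension property of
$(EG,G\cdot*)$ allows us to deform $\Phi$ until $\Phi(*)=\id$.
\end{proof}

\section{Unitary equivalence via homotopy}\label{analysis}

In this section $G$ is any countable amenable group, possibly trivial, $A$ and $B$ are
stable Kirchberg algebras, and $\beta$ is outer. Choose a nonzero projection of class $0$
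in $K_0(A)$. By Brown's theorem \cite{Br}, $A$ is isomorphic to the stabilization of the
corresponding corner. Thus $A$ contains matrix units $\{E_{ij}\}_{i,j\geq1}$ such that
$\sum_iE_{ii}=1$ strictly and $p=E_{11}$ has class $0$.

\subsection{Domination}

The first lemma is the only place where outerness enters.

\begin{lemma}\label{free}
Let $F\subset B[G]$ be a compact set of homogeneous elements, $m\geq1$, and
$\varepsilon>0$. There are contractions $s_1,\dots,s_m\in B$ with
$$\|s_i^*ys_j-\delta_{ij}\E(y)\|<\varepsilon,\qquad y\in F,\ 1\leq i,j\leq m.$$
\end{lemma}

\begin{proof}
We may assume that $F$ is finite. The symbol $\approx$ will mean a distance less than
$\varepsilon/3$, for all $b\in F\cap B$. Choose completely positive contractions
$\sigma:B\to M_n$ and $\tau:M_n\to B$ with $\tau(\sigma(b))\approx b$. Regard $M_n$ as a
subalgebra of $B$ with matrix units $e_{kl}$. Lemma \ref{KK}(1) gives a contraction
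$r\in B$ with $r^*br\approx\sigma(b)$.

Since $\|qb'\lambda_gq\|=\|qb'\beta_g(q)\|$, repeated use of Lemma \ref{KK}(2) gives a
nonzero projection $q\leq e_{11}$ with
$$\|qe_{1k}r^*yre_{l1}q\|<\varepsilon/n^2,\qquad y\in F\setminus B,\ 1\leq k,l\leq n.$$
Take mutually orthogonal nonzero projections $q_1,\dots,q_m\leq q$, and put
$Q_i=\sum_ke_{k1}q_ie_{1k}$. These are orthogonal projections commuting with $M_n$, and
$\|Q_ir^*yrQ_j\|<\varepsilon$ for $y\in F\setminus B$. As $x\mapsto xQ_i$ is injective on
$M_n$, Lemma \ref{KK}(1) gives contractions $t_i\in B$ with
$t_i^*\sigma(b)Q_it_i\approx\tau(\sigma(b))$. Put $s_i=rQ_it_i$. The required estimate
holds on $F\setminus B$, and on $F\cap B$ we have
$$s_i^*bs_j\approx\delta_{ij}t_i^*\sigma(b)Q_it_i\approx\delta_{ij}\tau(\sigma(b))
\approx\delta_{ij}b.\qedhere$$
\end{proof}

For a sequence of compact metrizable spaces $Z_n$, let
$$\cD=\prod_nC(Z_n,B\rtimes G)\Big/\bigoplus_nC(Z_n,B\rtimes G),$$
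and let $D\subset\cD$ be the subalgebra given by the $B$-valued functions. We call a
sequence $f=(f_n)$ of continuous maps $f_n:Z_n\to\cM$ \textit{admissible} if
$\sup_z\delta(f_n(z))\to0$. It then induces a homomorphism $A[G]\to\cD$, which we also
denote by $f$.

\begin{lemma}\label{domination}
For any admissible $f$ and $f'$ there is $v\in D$ with $v^*v=f'(p)$ and $f(x)v=vf'(x)$
for all $x\in pA[G]p$.
\end{lemma}

\begin{proof}
We first construct $t\in D$ with
\begin{equation}\label{expectation}
t^*f(x)t=f'(\E(x)),\qquad x\in pA[G]p.
\end{equation}
Fix $n$, let $F_n=\{p,px_1p,\dots,px_np\}$, and let $\varphi_z,\varphi'_z\in\cH$ underlie
$f_n(z),f'_n(z)$. Apply Lemma \ref{KK}(1) to $\varphi'_z\circ\varphi_z^{-1}$ for each $z$.
By compactness we get contractions $v_1,\dots,v_m\in B$ and functions
$\chi_j\in C(Z_n)_+$ with $\sum_j\chi_j^2=1$ such that
$$\|v_j^*\varphi_z(\E(x))v_j-\varphi'_z(\E(x))\|<1/n$$
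whenever $x\in F_n$ and $\chi_j(z)\neq0$. The elements
$\varphi_z(p)f_n(z)(x)\varphi_z(p)$ with $z\in Z_n$ and $x\in F_n$ form a compact set, and
$\E$ sends them to $\varphi_z(\E(x))$. Take $s_1,\dots,s_m$ from Lemma \ref{free} for this
set and $\varepsilon=1/(nm^2)$, and put
$$t_n(z)=\varphi_z(p)\sum_j\chi_j(z)s_jv_j.$$
Then $\|t_n(z)^*f_n(z)(x)t_n(z)-\varphi'_z(\E(x))\|<2/n$ for $x\in F_n$. The case $x=p$
shows that $t=(t_n)$ is bounded, and (\ref{expectation}) follows by density.

Both $p$ and $\alpha_g(p)$ have class $0$, so they are equivalent. Hence $pA[G]p$ contains
a unitary $u_g$ of degree $g$. For a nonempty finite set $K\subset G$, put
$$v_K=|K|^{-1/2}\sum_{k\in K}f(u_k)\,t\,f'(u_k)^*.$$
Each summand has degree $e$, so $v_K\in f(p)D$. If $x\in pA[G]p$ has degree $g$, then
$$v_K^*f(x)v_K=\frac1{|K|}\sum_{k,l\in K}f'\bigl(u_k\E(u_k^*xu_l)u_l^*\bigr)
=\frac{|K\cap gK|}{|K|}f'(x).$$
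In particular $v_K$ is a contraction. Letting $K$ run through a F{\o}lner sequence, a
diagonal argument gives $v\in f(p)D$ with $v^*f(x)v=f'(x)$ for all $x\in pA[G]p$.
Then $v^*v=f'(p)$, and expanding $(f(x)v-vf'(x))^*(f(x)v-vf'(x))$ gives $0$.
\end{proof}

\subsection{Lifting homotopies}

For $f^1,\dots,f^m\in\cM$, we define $f^1\oplus\dots\oplus f^m\in\cM$ as
$\sum_jr_jf^j(\cdot)r_j^*$, where the $r_j\in M(B)$ are isometries with
$\sum_jr_jr_j^*=1$. They need not be $\beta$-invariant. Another choice of the $r_j$
changes the sum by conjugation with an element of $\cU$. The defect of a direct sum, and
the distance between two direct sums, are the maxima over the summands.

\begin{theorem}\label{lifting}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $Z$ be
compact metrizable, and let $f:Z\times I\to\cM$ be continuous with $\delta(f(z,s))<\eta$
for all $(z,s)$. Then there is a continuous $w:Z\times I\to\cU$ with $w(z,0)=1$ such that
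$\Ad w(z,s)\circ f(z,s)$ is at distance less than $\varepsilon$ from $f(z,0)$ and agrees
with it on every $E_{ii}$.
\end{theorem}

\begin{proof}
Suppose that for some $\varepsilon$ there are counterexamples $f_n:Z_n\times I\to\cM$ with
$\eta=1/n$. We form $D$ and $\cD$ from the spaces $Z_n\times I$. Choose $m=m_n\geq2$ so
large that the maps $f_n^j(z,s)=f_n(z,js/m)$, $0\leq j\leq m$, satisfy
$d(f_n^j,f_n^{j+1})<1/n$ everywhere. Put $h_n=f_n^1\oplus\dots\oplus f_n^{m-1}$.
The sequences $f=(f_n)$, $f^0=(f_n^0)$ and $h=(h_n)$ are admissible. Comparing
$f_n^0\oplus\dots\oplus f_n^{m-1}$ with $f_n^1\oplus\dots\oplus f_n^m$, we find
$u_n\in\cU$ with
\begin{equation}\label{shift}
d(\Ad u_n\circ(f_n^0\oplus h_n),f_n\oplus h_n)<1/n.
\end{equation}

We cancel $h$. Let $\pi=f^0\oplus f\oplus h$, formed with isometries $r_1,r_2,r_3$, and let
$$C=\{y\in\pi(p)D\pi(p);\;y\pi(x)=\pi(x)y\text{ for all }x\in pA[G]p\}.$$
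The unit of $C$ is the sum of the projections $q_1=r_1f^0(p)r_1^*$, $q_2=r_2f(p)r_2^*$ and
$q_3=r_3h(p)r_3^*$. By (\ref{shift}), $q_1+q_3$ and $q_2+q_3$ are equivalent in $C$, so
$[q_1]=[q_2]$ in $K_0(C)$. Lemma \ref{domination} for the pair $f^0$, $\pi\oplus\pi$ shows
that $q_1$ dominates two orthogonal copies of the unit of $C$. Thus $q_1$ is full and
properly infinite, and likewise $q_2$. By Theorem \ref{inputs}(3) they are equivalent in
$C$. This means that there is $v\in D$ with
$$v^*v=f(p),\qquad vv^*=f^0(p),\qquad vf(x)v^*=f^0(x)\quad(x\in pA[G]p).$$

By polar decomposition, $v$ has a representative $(v_n)$ with $v_n^*v_n=f_n(p)$ and
$v_nv_n^*=f_n^0(p)$ for all large $n$. By Dini's theorem, $\sum_if_n(E_{ii})$ and
$\sum_if_n^0(E_{ii})$ converge strictly to $1$ in $M(C(Z_n\times I,B))$. Hence
$$w_n=\sum_if_n^0(E_{i1})v_nf_n(E_{1i})$$
is a continuous map $Z_n\times I\to\cU$, and $w_nf_n(E_{i1})=f_n^0(E_{i1})v_n$.
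It follows that $\Ad w_n\circ f_n$ agrees with $f_n^0$ on every $E_{ii}$. It also follows
that the two sequences induce the same map into $\cD$ on the elements $E_{i1}xE_{1j}$ with
$x\in pA[G]p$. The homogeneous elements of this form span a dense subspace of each
$A\lambda_g$. Therefore $d(\Ad w_n\circ f_n,f_n^0)<\varepsilon/2$ everywhere for large $n$.
Since $f_n^0(z,s)=f_n(z,0)$, the map $w(z,s)=w_n(z,0)^*w_n(z,s)$ satisfies the conclusion
for $f_n$. This is a contradiction.
\end{proof}

The next two corollaries are the statements (a) and (b) of the introduction.
In both, $Z$ is a compact metrizable space.

\begin{cor}\label{asymptotic}
Let $f:Z\times I\to\cM^G$ be continuous. There are unitaries $w_t(z,s)\in\cU$, jointly
continuous in $(z,s,t)\in Z\times I\times[0,\infty)$, such that
$$\Ad w_t(z,s)\circ f(z,s)\to f(z,0)\qquad(t\to\infty)$$
uniformly. Moreover $w_t(z,s)=1$ if $t=0$, if $s=0$, or if $f(z,\cdot)$ is constant.
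\end{cor}

\begin{proof}
For $n\geq1$ take $w'_n$ from Theorem \ref{lifting} with $\varepsilon=1/n$, and put
$$\chi_n(z)=\min\{1,n\max_sd(f(z,s),f(z,0))\},\qquad w_n(z,s)=w'_n(z,\chi_n(z)s).$$
If $\chi_n(z)<1$, the path $f(z,\cdot)$ has diameter less than $2/n$. So in all cases
$\Ad w_n(z,s)\circ f(z,s)$ is within $3/n$ of $f(z,0)$. Put $w_0=1$ and interpolate by
$$w_{n+\tau}(z,s)=w_{n+1}(z,\tau s)\,w_n(z,\tau s)^*\,w_n(z,s),\qquad\tau\in I.$$
For $n\geq1$ the three factors, applied from right to left, move $f(z,s)$ approximately to
$f(z,0)$, then to $f(z,\tau s)$, and back to $f(z,0)$. The total error is at most $9/n$.
\end{proof}

\begin{cor}\label{convergence}
Let $f_t(z)\in\cM$ be jointly continuous in $(z,t)\in Z\times[0,\infty)$, with
$\sup_z\delta(f_t(z))\to0$ as $t\to\infty$. There are jointly continuous $v_t(z)\in\cU$
with $v_0=1$ such that $\Ad v_t\circ f_t$ converges uniformly to a continuous map
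$f_\infty:Z\to\cM^G$.
\end{cor}

\begin{proof}
Choose $0<t_1<t_2<\cdots$ tending to infinity such that Theorem \ref{lifting} with
$\varepsilon=2^{-n}$ applies to $f$ on $Z\times[t_n,t_{n+1}]$. Let $w^{(n)}_t$ be the
resulting unitaries. Put $v_t=1$ on $[0,t_1]$, and inductively $v_t=v_{t_n}w^{(n)}_t$ on
$[t_n,t_{n+1}]$. On this interval $\Ad v_t\circ f_t$ stays within $2^{-n}$ of
$\Ad v_{t_n}\circ f_{t_n}$. Hence it converges pointwise on $A[G]$, uniformly in $z$.
The limit $f_\infty(z)$ preserves degrees, and it is a homomorphism because the defects
tend to $0$. It is nondegenerate on $A$ because it agrees with $f_{t_1}(z)$ on every
$E_{ii}$. Thus $f_\infty(z)\in\cM^G$.
\end{proof}

\section{Proof of Theorem \ref{FPT}}\label{proof}

In Steps I and II, $\beta$ is outer and $G=N\rtimes\langle\xi\rangle$ with $N$ poly-$\Z$
and $\langle\xi\rangle\cong\Z$. In particular $G$ and $N$ are amenable. We let $G$ act on
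$\R$ through $G/N$, with $\xi^{-1}\cdot s=s+1$.

\subsection{Step I}

Let $\cN$ be the space $\cM$ formed for the restrictions of $\alpha$ and $\beta$ to $N$.
Let $Y=\cN^N$ be the space of cocycle morphisms for $N$, and let $\cV=\cU\lambda_\xi$.
For $\gamma\in Y$ and $V\in\cV$, put
$$\gamma^V=\Ad V^*\circ\gamma\circ\Ad\lambda_\xi\in Y.$$
By (\ref{fixed}), a point $f\in\cM^N$ is given by its restriction $\gamma\in Y$ and by the
unitaries $f(\lambda_\xi^j)$, $j\neq0$, which are arbitrary of degree $\xi^j$. In the
coordinates $V_j=f(\lambda_\xi^j)^*f(\lambda_\xi^{j+1})$, this and (\ref{action}) give
\begin{equation}\label{coordinates}
\cM^N\cong Y\times\cV^\Z,\qquad
\xi^{-1}\cdot(\gamma,(V_j)_j)=(\gamma^{V_0},(V_{j+1})_j).
\end{equation}

\begin{lemma}\label{Zstep}
The inclusion $\cM^G\to\Map_G(\R,\cM)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
A $G$-map $\R\to\cM$ takes values in $\cM^N$ and is determined by its restriction to $I$.
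By (\ref{coordinates}), it amounts to a path $\gamma:I\to Y$ and a path $V:\R\to\cV$,
$V(j+s)=V_j(s)$, subject to the single condition $\gamma(1)=\gamma(0)^{V(0)}$.
Replacing $V$ by $V(\tau\,\cdot)$, $\tau\in I$, is a deformation retraction onto
$$Q=\{(\gamma,V)\in C(I,Y)\times\cV;\;\gamma(1)=\gamma(0)^V\}.$$
The subspace $\cM^G\subset Q$ consists of the pairs with $\gamma$ constant. So we have to
deform a given map $(\gamma,V):(D^k,S^{k-1})\to(Q,\cM^G)$ into $\cM^G$. We suppress the
variable $z\in D^k$; all limits below are uniform in $z$.

Apply Corollary \ref{asymptotic} for the group $N$ to $\gamma$, and put
$$\gamma_t(s)=\Ad w_t(s)\circ\gamma(s),\qquad W_t=Vw_t(1)^*.$$
Then $\gamma_t(0)=\gamma(0)$ and $(\gamma_t,W_t)\in Q$. This pair equals $(\gamma,V)$ for
$t=0$, and for all $t$ over $S^{k-1}$. Moreover $\gamma_t(s)\to\gamma(0)$ uniformly in $s$.
Define $f_t\in\cM$ by
$$f_t(y\lambda_\xi^j)=\gamma(0)(y)W_t^j,\qquad y\in M(A)[N],\ j\in\Z.$$
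Since $\gamma(0)^{W_t}=\gamma_t(1)\to\gamma(0)$, we have
$$\|W_t^j\gamma(0)(y)W_t^{-j}-\gamma(0)(\lambda_\xi^jy\lambda_\xi^{-j})\|\to0,
\qquad y\in A[N],$$
first for $j=1$, and then for all $j\in\Z$ by iteration. Therefore $\delta(f_t)\to0$.

Corollary \ref{convergence} for the group $G$ now gives $v_t\in\cU$ with $v_0=1$ and
$\Ad v_t\circ f_t\to f_\infty\in\cM^G$. Consider the homotopy
$$(\Ad v_t\circ\gamma_t,\ v_tW_tv_t^*)\in Q,\qquad t\in[0,\infty).$$
It starts at $(\gamma,V)$ and stays in $\cM^G$ over $S^{k-1}$. Its second entry is
$(\Ad v_t\circ f_t)(\lambda_\xi)$, which tends to $f_\infty(\lambda_\xi)$. By the
$\cU$-invariance of the metric, its first entry tends to the constant path at the
restriction of $f_\infty$ to $N$. So the homotopy extends continuously to $t=\infty$,
where it takes values in $\cM^G$.
\end{proof}

\subsection{Step II}

\begin{proof}[Proof of Theorem \ref{FPT}(2)]
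We use induction on the Hirsch length, the case of the trivial group being clear.
Restriction $\cM\to\cN$ is $N$-equivariant. It is the projection of a product with fiber
$\cU^{G\setminus N}$, and on $N$-fixed points it is the projection $Y\times\cV^\Z\to Y$.
Both maps are homotopy equivalences. As $EG$ is a model for $EN$, the induction hypothesis
and (H) show that
$$\cM^N\to\Map_N(EG,\cM)$$
is a weak homotopy equivalence. This map is $G/N$-equivariant, so we may apply (H) to the
free $G/N$-complex $\R$. Hence the second arrow in
$$\cM^G\to\Map_G(\R,\cM)\to\Map_G(\R\times EG,\cM)$$
is a weak homotopy equivalence. So is the first, by Lemma \ref{Zstep}. Finally,
$\R\times EG$ is again a model for $EG$.
\end{proof}

\subsection{Step III}

It remains to pass from embeddings to isomorphisms.

\begin{proof}[Proof of Theorem \ref{FPT}(1)]
Since $\cU$ is contractible, we may assume that $G$ is trivial, so that $\cM=\cH$.
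A map $\varphi:(D^k,S^{k-1})\to(\cM_0,\cI)$ is homotopic in $\cH$ to a constant
$\theta\in\cI$. Corollary \ref{asymptotic} gives unitaries $w_t(z)$ with
$\Ad w_t(z)^*\circ\theta\to\varphi(z)$ uniformly. For $t\in[0,\infty]$ this is a homotopy
of pairs, and it lies in $\cI$ for $t<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FPT}(3)]
Let $\Phi\in\cI^{hG}$. By part (2), $\Phi$ and its pointwise inverse are homotopic to
cocycle morphisms $f\in\cM(A,B)^G$ and $f'\in\cM(B,A)^G$. Composition is continuous and
equivariant, so $f'\circ f$ and $f\circ f'$ are homotopic to the identities through
homotopy fixed points. By part (2) again, they are homotopic to the identities through
cocycle morphisms. We have to join $f$ in $\cM^G$ to a cocycle conjugacy.

We claim the following. Given finite sets $F\subset A[G]$ of homogeneous elements and
$F'\subset B$, and $\varepsilon>0$, there is a path in $\cU$ from $1$ to some $w$ along
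which conjugation moves each element of $f(F)$ by less than $\varepsilon$, and such that
every $b\in F'$ is within $\varepsilon$ of $wf(A)w^*$.

Corollary \ref{asymptotic} gives paths of unitaries $a_t\in M(A)$ and $b_t\in M(B)$ with
$$\Ad a_t\circ f'\circ f\to\id,\qquad\Ad b_t\circ f\circ f'\to\id.$$
Fix a large $T$ and put $u_t=b_tf(a_T)^*$ for $t\geq T$. For $x\in F$ we have
$$u_tf(x)u_t^*=b_tf(a_T^*xa_T)b_t^*\approx b_t(f\circ f')(f(x))b_t^*\approx f(x),$$
with errors less than $\varepsilon/4$ for all $t\geq T$. So the path $w_t=u_T^*u_t$,
$t\geq T$, starts at $1$ and moves $f(F)$ by less than $\varepsilon$. For $b\in B$, the
element $a=a_Tf'(u_Tbu_T^*)a_T^*\in A$ satisfies $w_tf(a)w_t^*\to b$. Stopping at a large
$t$ proves the claim.

The claim applies equally to every cocycle morphism homotopic to $f$. Let $(y_n)$ be dense
in $B$. Starting with $f_0=f$ and $F_0=\emptyset$, we thus find $f_n\in\cM^G$ and finite
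sets $F_n\supset F_{n-1}\cup\{x_n\}$ of homogeneous elements such that
\begin{itemize}
\item $f_{n-1}$ is joined to $f_n$ by a path in $\cM^G$ along which the values on
$F_{n-1}$ stay within $2^{-n}$ of those of $f_{n-1}$;
\item $y_1,\dots,y_n$ are within $2^{-n}$ of $f_n(F_n\cap A)$.
\end{itemize}
The concatenated path converges pointwise on $A[G]$ to a degree-preserving homomorphism
$f_\infty$, which is isometric on $A$. Each $y_i$ is within $2^{1-n}$ of $f_\infty(A)$ for
all $n\geq i$. Hence $f_\infty(A)=B$, and $f_\infty$ is a cocycle conjugacy joined to $f$.
\end{proof}

\section{Realization of principal bundles}\label{realization}

Let $A$ be a stable Kirchberg algebra. We call an action $\nu$ of a countable group $N$ on
$A$ \textit{regular} if there is an isometry $r\in M(A)$ with
$\sum_{h\in N}\nu_h(rr^*)=1$. All sums in this section converge strictly. The next lemma
is the usual stabilization trick.

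\begin{lemma}\label{regular}
Every action of $N$ on $A$ has a regular cocycle perturbation. If $f$ is a cocycle
conjugacy between regular actions $\nu$ and $\nu'$ on $A$, then $\Ad W\circ f\in\cI^N$ for
some $W\in\cU$.
\end{lemma}

\begin{proof}
Take isometries $r_k\in M(A)$, $k\in N$, with $\sum_kr_kr_k^*=1$. For any action $\nu$,
the unitaries $c_h=\sum_kr_{hk}\nu_h(r_k)^*$ form a cocycle, and $\Ad c_h\circ\nu_h$ sends
$r_er_e^*$ to $r_hr_h^*$. This proves the first assertion.

For the second, let $r$ and $r'$ be the isometries for $\nu$ and $\nu'$, and put
$$W=\sum_{h\in N}\lambda_hr'f(r)^*f(\lambda_h)^*.$$
The $h$-th term is a partial isometry in $M(A)$ from $f(\nu_h(rr^*))$ to
$\nu'_h(r'r'^*)$, so $W\in\cU$. Since $\lambda_hWf(\lambda_h)^*=W$, the cocycle conjugacy
$\Ad W\circ f$ sends $\lambda_h$ to $\lambda_h$. That is, its cocycle is trivial.
\end{proof}

\begin{proof}[Proof of the surjectivity in Theorem \ref{stable}]
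We use induction on the Hirsch length, the case of the trivial group being clear.
Let $G=N\rtimes\langle\xi\rangle$, and let $\cP$ be a principal $\Aut(A)$-bundle over $BG$.
Its pullback to $EG$ is trivial, so $\cP=(EG\times\Aut(A))/G$ for an action of the form
$$g\cdot(z,\gamma)=(g\cdot z,\omega(g,z)\circ\gamma).$$
We use $EG$ as a model for $EN$. By the induction hypothesis, the pullback of $\cP$ to
$EG/N$ is isomorphic to $\cP_\nu$ for an outer $N$-action $\nu$. Cocycle conjugate actions
have isomorphic bundles, so by Lemma \ref{regular} we may take $\nu$ regular. After a
change of trivialization we have $\omega(h,z)=\nu_h$ for all $h\in N$.

Put $\nu'_h=\nu_{\xi h\xi^{-1}}$, which is again regular and outer, and
$\Phi(z)=\omega(\xi,z)$. The relation $\xi h=(\xi h\xi^{-1})\xi$ says precisely that
$$\Phi(h\cdot z)=\nu'_h\circ\Phi(z)\circ\nu_h^{-1},$$
that is, $\Phi\in\cI^{hN}$ for the pair $\nu$, $\nu'$. By Theorem \ref{FPT}(3), Lemma
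\ref{regular}, and the connectedness of $\cU$, $\Phi$ is joined in $\cM^{hN}$ to a constant
$\theta\in\cI^N$. By Corollary \ref{components} we may take the path
$\{\Phi_t\}_{t\in I}$ in $\cI^{hN}$. Then the formulas
$$h\cdot(z,t,\gamma)=(h\cdot z,t,\nu_h\circ\gamma),\qquad
\xi\cdot(z,t,\gamma)=(\xi\cdot z,t,\Phi_t(z)\circ\gamma)$$
define a $G$-action on $EG\times I\times\Aut(A)$, whose quotient is a principal bundle over
$BG\times I$. Its two ends are $\cP$ and $\cP_\alpha$, where $\alpha$ is the action given
by $\alpha_h=\nu_h$ and $\alpha_\xi=\theta$. Hence $\cP\cong\cP_\alpha$.

It remains to make $\alpha$ outer. Let $\mu$ be the Bernoulli shift on
$\bigotimes_G\cO_\infty\cong\cO_\infty$, and let $\beta=\alpha\otimes\mu$ act on
$B=A\otimes\cO_\infty$. Let $q_k\in M(B)$ be the copy of a fixed nontrivial projection of
$\cO_\infty$ in the $k$-th tensor factor. As $k\to\infty$ in $G$, the $q_k$ asymptotically
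commute with $B$. If $\beta_g$ were inner, $(\beta_g(q_k)-q_k)b$ would therefore tend to
$0$ for all $b\in B$. But $\|(q_{gk}-q_k)(a\otimes1)\|=\|a\|$ for $g\neq e$, so $\beta$ is
outer. The equivariant embedding $A\to B$, $a\mapsto a\otimes1$, is a $KK$-equivalence,
and so it lies in $\cM_0^G$ by Theorem \ref{inputs}(4). By Corollary \ref{components} there
is $\Psi\in\cI^{hG}$ for the pair $\alpha$, $\beta$. With $\kappa=\Psi(*)$, the map
$z\mapsto\kappa^{-1}\circ\Psi(z)$ is an isomorphism from $\cP_\alpha$ onto the bundle of
the outer action $g\mapsto\kappa^{-1}\circ\beta_g\circ\kappa$ on $A$.
\end{proof}

\end{document}
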